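\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Capa}{Cap}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}

\title[Capacity of extremal SU(2)-covariant channels]{The classical capacity of extremal SU(2)-covariant quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

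\begin{abstract}
We determine the classical capacity of every extremal covariant channel between irreducible representations of $\mathrm{SU}(2)$ up to an absolute additive constant. When the input, output and environment spins grow proportionally we determine it up to $o(1)$, apart from one family of right triangles. The main step is a sharp Schatten $3$-norm inequality which is stable under tensor powers. Coherent states minimize the output R\'enyi entropy of order $p\ge 1/2$ up to a bounded error, for all spins, if and only if $p\le 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Phi$ be a finite dimensional quantum channel, and let $H_p(\Phi)$ be the least R\'enyi entropy of order $p$ of an output of $\Phi$, with $p=1$ giving the von Neumann entropy. If $\Phi$ is covariant under a compact group which acts irreducibly on the output space, of dimension $d$, then its classical capacity is
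\begin{equation}\label{Eq:cap}
\Capa(\Phi)=\log d-\lim_{n\to\infty}\frac1nH_1(\Phi^{\otimes n});
\end{equation}
see \cite{Ho}. Since $H_1$ is not additive for general channels \cite{Ha}, evaluating \eqref{Eq:cap} requires control of entangled inputs to all tensor powers.

Let $V_j$ be the representation of $\mathrm{SU}(2)$ of spin $j$ and dimension $d_j=2j+1$. Call $(a,b,c)$ \emph{admissible} if there is an equivariant isometry $\iota:V_c\to V_a\otimes V_b$. Al Nuwairan \cite{AN1} showed that the extreme points of the set of covariant channels from $\End(V_c)$ to $\End(V_a)$ are the maps
$$\Phi=\Phi_{a,b,c}:\rho\mapsto \Tr_{V_b}(\iota\rho\iota^*).$$
They are known as Clebsch--Gordan, EPOSIC or $\mathrm{SU}(2)$-Temperley--Lieb channels. We recall what is known about their entropies.

When the triangle with sides $a,b,c$ is flat, Lieb and Solovej \cite{LS} proved that the output of a coherent state majorizes every other output. This was the key to their solution of Lieb's conjecture on the Wehrl entropy. Cases in which one representation is very small are treated in \cite{AN2,CKKLY} and, for all unitary groups, in \cite{Re}. When $a$ is much larger than $c$, Aschieri, Ruba and Solovej \cite{ARS} and van Haastrecht \cite{vH} reduce the output entropy to a classical entropy on the sphere.

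Much less is known for general triples. The computation of $H_1(\Phi)$ is one of the problems motivating \cite{ARS}, where it is also observed that coherent states are not always exact minimizers for covariant channels. The channels $\Phi_{a,b,c}$ are proposed in \cite{AN2} as candidates for non-additivity. Their classical capacity is listed as open by Brannan, Collins, Lee and Youn \cite[Table 1]{BCLY}, whose general bounds give $0\le\Capa(\Phi_{j,j,j})\le\log(2j+1)$.

In this paper we find the capacity up to a bounded error for all triples, and up to $o(1)$ for large triples of almost any fixed shape. For equilateral triples our results read as follows.

\begin{theo}\label{Theo:equi}
As $j\to\infty$ through the integers,
$$\Capa(\Phi_{j,j,j})=\frac12\log\frac{16j}{3\pi e}+o(1).$$
Moreover $H_p(\Phi_{j,j,j})=\frac12\log j+O(1)$ for $\frac12\le p\le3$, while $H_p(\Phi_{j,j,j})=\frac{p}{3(p-1)}\log j+O(1)$ for $p\ge3$.
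\end{theo}

\subsection{The shape of the triangle}
For an admissible triple put
$$X=b+c-a+1,\quad Y=a+c-b+1,\quad Z=a+b-c+1,\quad S=a+b+c+1.$$
These are positive integers. By Heron's formula, $A=\sqrt{XYZS}$ is a shifted version of four times the area of the triangle. Define
\begin{equation}\label{Eq:sigma}
\sigma=\frac{A}{d_c^{3/2}},\qquad \Sigma=1+\sigma,\qquad N=\frac S{d_c}+\sigma^{2/3}.
\end{equation}
We shall see that the output of a coherent state is spread over about $\Sigma$ levels, and that the largest possible output eigenvalue is about $1/N$.

\begin{example}
In the flat case $a=b+c$ we have $\sigma^2=d_ad_b/d_c^2$, so $\Sigma\asymp N\asymp d_a/d_c$. This agrees with the majorization theorem of \cite{LS}. For $a=b=c=j$ we have $\sigma^2\sim 3j/8$, and the two scales $\Sigma\asymp j^{1/2}$ and $N\asymp j^{1/3}$ separate.
\end{example}

\subsection{Main results and strategy of proof}

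\begin{theo}\label{Theo:uniform}
For every admissible triple and every $n\ge1$,
$$\frac1nH_p(\Phi^{\otimes n})=O(1)+\begin{cases}\log\Sigma,&\text{if }\frac12\le p\le3,\\[2pt]
\log N+\dfrac2{p-1}\log\dfrac\Sigma N,&\text{if }3\le p\le\infty,\end{cases}$$
with an absolute implied constant. In particular $\Capa(\Phi)=\log(d_a/\Sigma)+O(1)$.
\end{theo}

For $p\le3$ the value is attained, up to $O(1)$, by coherent states. For each $p>3$ they miss it by an amount which is unbounded in the spins; see Remark \ref{Rem:coh}.

\begin{theo}\label{Theo:asymp}
Consider a sequence of admissible triples and parameters $T\to\infty$ such that $(a,b,c)/T\to(a_0,b_0,c_0)$. Suppose that $a_0,b_0,c_0$ satisfy the strict triangle inequalities and that $a_0^2+b_0^2\ne c_0^2$. Then, uniformly in $n\ge1$,
$$\frac1nH_1(\Phi^{\otimes n})=\frac12\log(2\pi e\sigma^2)+o(1),$$
and coherent states attain this value. In particular
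$$\Capa(\Phi)=\log d_a-\frac12\log(2\pi e\sigma^2)+o(1).$$
\end{theo}

These two theorems contain Theorem \ref{Theo:equi}. They show that entangled inputs raise the capacity of $\Phi$ by at most an absolute constant, and by $o(1)$ in the setting of Theorem \ref{Theo:asymp}. We do not obtain an exact formula at finite spin. The condition $a_0^2+b_0^2\ne c_0^2$ is used only in Section \ref{Sec:turning}; for those right triangles we have only the bounded error of Theorem \ref{Theo:uniform}.

\begin{rem}
Averaging a minimizer over $\mathrm{SU}(2)^n$ shows that $H_1(\Phi^{\otimes n})$ is the entanglement of formation of $(\iota\iota^*/d_c)^{\otimes n}$. By \cite{HHT}, the theorems therefore also give the entanglement cost of the invariant state of spins $a,b$ with total spin $c$. For $b=1/2$ its entanglement of formation was found in \cite{MC}. The case $p=\infty$ says that the unit invariant tensor in $V_a\otimes V_b\otimes V_c$ has injective norm $\asymp(S+A^{2/3})^{-1/2}$.
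\end{rem}

The lower bounds in Theorem \ref{Theo:uniform} come from the inequality
\begin{equation}\label{Eq:cubic}
\Tr\big(\Phi^{\otimes n}(\rho)^3\big)\le(C\sigma^{-2})^n .
\end{equation}
It is a noncommutative analogue of the $L^{3/2}\to L^3$ bound for circular means \cite{Str}, and as $a=b\to\infty$ it formally becomes Sogge's $L^6$ bound for spherical harmonics \cite{So}. As in \cite{Str}, we use Stein's interpolation for analytic families \cite{Ste}. A covariant map can be diagonalized according to the spin of its Kraus operators, which controls its $1\to\infty$ norm. It can also be diagonalized according to the spin of its argument, which controls its $2\to2$ norm. Both bounds are multiplicative.

The upper bounds in Theorem \ref{Theo:uniform} amount to a choice of test vectors. For $p>3$ we use superpositions of the top $\asymp\Sigma^2/N^2$ weight vectors. In the equilateral case their scale is that of the planar squeezed states of \cite{HPDR}.

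For Theorem \ref{Theo:asymp} we first show that a weak measurement of the input barely changes the output. This confines the input to boundedly many top weight vectors. There the channel is close to the measurement of a random quadrature of an oscillator, and the constant $\frac12\log(2\pi e)$ comes from Beckner's inequality \cite{Be}.

\subsection{Main analytic ingredient}
The two diagonalizations are related by functions $f_l(b)$, which are normalized Racah polynomials, or $6j$ symbols. Their typical size is $A^{-1/2}$, but they are larger near turning points, where they alternate in sign. We prove a Bernstein type inequality, uniform in the spins, for the sum of two neighbouring values:
$$|f_l(b)+f_l(b-1)|\ll A^{-1/2}\qquad(b\ge a).$$
This suffices because, by positivity, we may replace $\Phi_{a,b,c}$ by $\Phi_{a,b,c}+\Phi_{a,b-1,c}$ in \eqref{Eq:cubic}. The proof combines a discrete form of Sonin's monotone function \cite[\S7.31]{Sz} with Pr\"ufer variables and a summation by parts of Kusmin--Landau type. For uniform inequalities of this kind for Jacobi polynomials, see \cite{HS}.

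\subsection{The structure of the paper}
\begin{enumerate}
\item[-] Section \ref{Sec:not} fixes notation. Section \ref{Sec:tensor} reduces \eqref{Eq:cubic} and the localization of the input to two estimates for $f_l$, Propositions \ref{Prop:Bern} and \ref{Prop:turn}.
\item[-] Section \ref{Sec:top} studies the channel near the highest weight vector. The two estimates for $f_l$ are proved in Section \ref{Sec:Racah}, and the main theorems in Section \ref{Sec:final}.
\end{enumerate}

\section{Notations}\label{Sec:not}

\subsection{Channels and entropies}
Logarithms are natural. We write $\|\cdot\|_p$ for Schatten norms and $\|\cdot\|_{p\to q}$ for the corresponding norms of linear maps. The entropy $H_p(\rho)=\frac1{1-p}\log\Tr\rho^p$ is non-increasing in $p$. Put $\nu_p(\Phi)=\max_\rho\|\Phi(\rho)\|_p$, the maximum being over states.

These extrema are attained at pure states, and the two marginals of a pure state have the same non-zero eigenvalues. So $H_p(\Phi^{\otimes n})$ is symmetric in $a$ and $b$, as are $\sigma$ and $N$.

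We have $\Phi(1)=(d_c/d_a)1$ and $\max(d_a,d_b,d_c)\ge2S/3$. With the symmetry just noted, this gives
\begin{equation}\label{Eq:trivial}
\nu_\infty(\Phi^{\otimes n})\le(3d_c/2S)^n.
\end{equation}
Let $M=\min(X,Y,Z)$. From $d_a=Y+Z-1$, $d_b=X+Z-1$, $d_c=X+Y-1$ and $S=X+Y+Z-2$ we get
\begin{equation}\label{Eq:elem}
\sigma^2d_c^2/S^2\le M,\qquad A^2\le3Md_ad_bd_c .
\end{equation}

\subsection{Coupling of two spins}
Let $J_1,J_2,J_3,J_\pm$ be the spin operators and $e_m$ the standard weight vectors. In $V_{j_1}\otimes V_{j_2}$, let $|j,\mu\rangle$ be the unit vector of total spin $j$ and weight $\mu$. The operator $J_3\otimes1$ preserves $\mu$ and changes $j$ by at most one, and by \cite[Chapter III]{CS},
\begin{align}
\langle j,\mu|J_3\otimes1|j,\mu\rangle&=\mu\,\frac{j(j+1)+j_1(j_1+1)-j_2(j_2+1)}{2j(j+1)},\label{Eq:diag}\\
|\langle j-1,\mu|J_3\otimes1|j,\mu\rangle|^2&=\frac{(j^2-\mu^2)\big(j^2-(j_1-j_2)^2\big)\big((j_1+j_2+1)^2-j^2\big)}{4j^2(4j^2-1)}.\label{Eq:offdiag}
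\end{align}
Define real numbers $u_k(m)$, for $m\in a+\mathbb Z$, by
$$\iota e_{c-k}=\sum_m(-1)^{a-m}u_k(m)\,e_m\otimes e_{c-k-m},$$
with $u_k(m)=0$ if either weight is out of range. Then $\Phi(e_{c-k}e_{c-k}^*)$ is diagonal with entries $u_k(m)^2$.

The mean of the distribution $u_k^2$ is given by \eqref{Eq:diag}. Its variance is the sum of \eqref{Eq:offdiag} over $j=c,c+1$, omitting any term which involves a non-existent vector. Thus
\begin{equation}\label{Eq:var}
\operatorname{Var}(u_k^2)\ll(k+1)\sigma^2,\qquad \operatorname{Var}(u_0^2)=\frac{XY(Z-1)(S+1)}{(d_c+1)^2(d_c+2)} .
\end{equation}

\subsection{Convention for inequalities}
The letter $C$ and the constants implied by $\ll$, $\asymp$ and $O(\cdot)$ are absolute, except in statements about a sequence as in Theorem \ref{Theo:asymp}, where they may depend on the sequence. They never depend on $n$. Along such a sequence, $\sigma\asymp T^{1/2}$.

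\section{Bounds for tensor powers}\label{Sec:tensor}

\subsection{Two descriptions of a covariant map}
Fix $a$ and $c$. Put $j_-=|a-c|$, $j_+=a+c+1$, $\cJ=\{j_-,j_-+1,\dots,j_+-1\}$ and
$$Q(t)=(t^2-j_-^2)(j_+^2-t^2).$$
For $j\in\cJ$ let $P_j$ be the projection of the Hilbert space $\Hom(V_c,V_a)\simeq V_a\otimes V_c$ onto its component of spin $j$.

To an operator $\Theta$ on this space we attach a map $\Psi[\Theta]:\End(V_c)\to\End(V_a)$, linearly in $\Theta$, by the rule $\Psi[\,|\Gamma\rangle\langle\Gamma'|\,](\rho)=\Gamma\rho\Gamma'^*$. This correspondence is equivariant and is unitary for the Hilbert--Schmidt norms. For $F:\cJ\to\mathbb C$ put $\Psi_F=\Psi[\sum_jF(j)P_j]$. This map is completely positive if $F\ge0$. By Schur's lemma $\Phi=(d_c/d_b)\Psi_{\one_b}$, where $\one_b$ is the indicator function of $b$.

For vectors $u,u',v,w$ we have $\langle u,\Psi[\Theta](vw^*)u'\rangle=\langle uv^*,\Theta(u'w^*)\rangle$. The same identity holds for tensor powers, so
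\begin{equation}\label{Eq:1inf}
\|\Psi_F^{\otimes n}\|_{1\to\infty}\le(\max|F|)^n .
\end{equation}

\begin{lem}\label{Lem:fl}
There are real functions $f_l$ on $\cJ$, for $l=0,1,\dots,2\min(a,c)$, with $\sum_jd_jf_l(j)^2=1$ and the following properties.
\begin{enumerate}
\item On the spin $l$ component of $\End(V_c)$, the map $\Psi_F$ is
$$(2l+1)^{-1/2}\sum_jd_jF(j)f_l(j)$$
times an isometry onto the spin $l$ component of $\End(V_a)$. It vanishes on the remaining components.
\item $f_l(j)^2\le(2l+1)/(d_ad_c)$.
\item Put $g_j=\frac{Q(j)}{2j}(f_l(j)-f_l(j-1))$ for $j_-<j<j_+$, and $g_{j_\pm}=0$. Then
\begin{equation}\label{Eq:Racah}
g_j-g_{j+1}=l(l+1)\,d_jf_l(j)\qquad(j\in\cJ).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Let $I_l$ be an equivariant partial isometry between the two components of spin $l$. The maps $(2l+1)^{-1/2}I_l$ form an orthonormal basis of the equivariant maps. Also $F\mapsto\Psi_F$ is unitary from $\ell^2(\cJ,d_j)$ onto that space. Define $f_l$ by $\Psi_{f_l}=(2l+1)^{-1/2}I_l$.

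Let $J_i$ act on $\Hom(V_c,V_a)$ by left multiplication, so that $[J_i,\Psi[\Theta](\rho)]=\Psi[[J_i,\Theta]](\rho)$. The Casimir operator acts by $l(l+1)$ on the range of $I_l$. Hence $\Theta=\sum_jf_l(j)P_j$ satisfies $\sum_i[J_i,[J_i,\Theta]]=l(l+1)\Theta$. Taking the trace against $P_j$ gives
$$2\sum_{j'}\sum_i\|P_{j'}J_iP_j\|_2^2\,\big(f_l(j)-f_l(j')\big)=l(l+1)d_jf_l(j).$$
By \eqref{Eq:offdiag} and $\sum_\mu(j^2-\mu^2)=j(4j^2-1)/3$, we have $\sum_i\|P_{j-1}J_iP_j\|_2^2=Q(j)/4j$. This proves (3).

The recurrence is real and determines $f_l$ up to a scalar. So the phase of $I_l$ can be chosen to make $f_l$ real, and (1) follows.

Finally, $\Psi_{\one_j}$ has $1\to1$ norm $d_j/d_c$ and $\infty\to\infty$ norm $d_j/d_a$. Its $2\to2$ norm is therefore at most $d_j/\sqrt{d_ad_c}$, which by (1) gives (2).
\end{proof}

The next two propositions are proved in Section \ref{Sec:Racah}, using only Lemma \ref{Lem:fl}.

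\begin{prop}\label{Prop:Bern}
Let $j_-<j<j_+$ and $j\ge j_+/4$. Then
$$|f_l(j)+f_l(j-1)|\ll Q(j)^{-1/4}.$$
If moreover $Q(j)\ge2j_+^2l(l+1)$, then $|f_l(j)-f_l(j-1)|\ll j_+l\,Q(j)^{-3/4}$.
\end{prop}

\begin{prop}\label{Prop:turn}
Along a sequence as in Theorem \ref{Theo:asymp} with $b\ge a$, the singular values $\lambda_l=d_c|f_l(b)|/\sqrt{2l+1}$ of $\Phi$ satisfy
$$\lambda_l^2\ll(l+1)^{-1}+T^{-2/3}.$$
\end{prop}

\subsection{The cubic inequality}

\begin{theo}\label{Theo:cubic}
The inequality \eqref{Eq:cubic} holds for all admissible triples, all $n\ge1$ and all states $\rho$ on $V_c^{\otimes n}$.
\end{theo}

\begin{proof}
If $M=1$, this follows from \eqref{Eq:trivial} and \eqref{Eq:elem}. So assume $M\ge2$ and, by symmetry, $b\ge a$. Then $b\ge1$ and $j_+\le3b+1\le4b$. Put $L=\lfloor M/2\rfloor$. For $0\le k<L$,
$$Q(b+k)=(X-1+k)(Z-1+k)(Y-k)(S+k)\asymp A^2,$$
and Proposition \ref{Prop:Bern} applies at $j=b+k$. Put $t_0(z)=1$ and $t_k(z)=(k+1)^z-k^z$ for $k\ge1$, and define
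$$F_z=\sum_{k=0}^{L-1}t_k(z)\Big(\frac{\one_{b+k}}{d_{b+k}}+\frac{\one_{b+k-1}}{d_{b+k-1}}\Big).$$
For $k\ge1$ and $\Re z\le1$ we have $|t_k(z)|\le|z|k^{\Re z-1}$. In particular
\begin{equation}\label{Eq:right}
\max|F_z|\ll|z|/d_b\qquad(\Re z=1).
\end{equation}

Now let $\Re z=-1/2$. Fix $l$, and put $s_j=f_l(j)+f_l(j-1)$ and $\tau=d_b(l+1)/A$. We claim that
$$|s_{b+k}-s_b|\ll A^{-1/2}\min(1,k\tau)\qquad(0\le k<L).$$
The first bound of Proposition \ref{Prop:Bern} gives this unless $\tau$ is smaller than a suitable absolute constant. In that case the second bound applies as well, and gives $s_{j+1}-s_j=f_l(j+1)-f_l(j-1)\ll\tau A^{-1/2}$. This proves the claim.

Since $\sum_kt_k(z)=L^z$, the claim, Lemma \ref{Lem:fl}(2) and \eqref{Eq:elem} give
\begin{align*}
\sum_jd_jF_z(j)f_l(j)&=L^zs_b+\sum_{k=1}^{L-1}t_k(z)(s_{b+k}-s_b)\\
&\ll\Big(\frac{l+1}{Md_ad_c}\Big)^{1/2}+|z|\Big(\frac\tau A\Big)^{1/2}\ll|z|\frac{\sqrt{d_b(l+1)}}A .
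\end{align*}
By Lemma \ref{Lem:fl}(1),
\begin{equation}\label{Eq:left}
\|\Psi_{F_z}\|_{2\to2}\ll|z|\sqrt{d_b}/A\qquad(\Re z=-1/2).
\end{equation}

Let $\varrho=\Psi_{F_0}^{\otimes n}(\rho)$. As $F_0=\one_b/d_b+\one_{b-1}/d_{b-1}$, complete positivity gives $0\le\Phi^{\otimes n}(\rho)\le d_c^n\varrho$. The function
$$\varphi(z)=e^{nz^2}\Tr\big(\varrho^{2+z}\,\Psi_{F_z}^{\otimes n}(\rho)\big)$$
is holomorphic and bounded on $-\frac12\le\Re z\le1$, and $\varphi(0)=\Tr\varrho^3$. On the right edge $|\varphi|\le(C/d_b)^n\varphi(0)$, by \eqref{Eq:1inf} and \eqref{Eq:right}. On the left edge $|\varphi|\le(C\sqrt{d_b}/A)^n\varphi(0)^{1/2}$, by \eqref{Eq:left} and $\|\rho\|_2\le1$.

The three lines theorem, with weights $1/3$ and $2/3$, now gives $\varphi(0)\le C^nA^{-2n/3}\varphi(0)^{2/3}$. Hence $\Tr\varrho^3\le(C^3A^{-2})^n$, and \eqref{Eq:cubic} follows.
\end{proof}

\subsection{Localizing the input}
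Let $\Phi_W$ be the restriction of $\Phi$ to operators on the span of $e_c,\dots,e_{c-W+1}$, and put $\nu_{p,W}=\sup_n\nu_p(\Phi_W^{\otimes n})^{1/n}$.

\begin{prop}\label{Prop:local}
Fix $1<p\le2$ and $W\ge1$, and take a sequence as in Theorem \ref{Theo:asymp} with $b\ge a$. For large $T$ and all $n$,
$$\nu_p(\Phi^{\otimes n})^{1/n}\le\nu_{p,W}+C(W^{1/2}\sigma)^{1/p-1},$$
with $C$ independent of $W$.
\end{prop}

\begin{proof}
Let $P$ be the projection onto the span above, and let $P^g=gPg^{-1}$. Define a covariant channel on $\End(V_c)$ by
$$\Lambda(\rho)=\frac{d_c}W\int_{\mathrm{SU}(2)}P^g\rho P^g\,dg.$$
Every output of $\Lambda^{\otimes n}$ is a mixture of states supported in the ranges of projections $P^{g_1}\otimes\dots\otimes P^{g_n}$. By convexity and covariance, $\nu_p((\Phi\Lambda)^{\otimes n})\le\nu_{p,W}^n$.

The map $\Lambda$ acts on the spin $l$ component by a scalar $\Lambda_l$, with $\Lambda_0=1$. Taking the trace over this component gives
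$$\Lambda_l=W^{-1}\Tr\big(P\,\Phi_{c,l,c}(P)\big)\in[0,1].$$
Let $1\le l\le\sqrt{WT}$ and $k<W$. By \eqref{Eq:diag} and \eqref{Eq:var} for the triple $(c,l,c)$, the channel $\Phi_{c,l,c}$ displaces the weight of $e_{c-k}$ by $\ll Wl^2/T+l^4/T^2\ll Wl^2/T$ in mean square. Leaving the range of $P$ requires a displacement of at least $W-k$. By Chebyshev's inequality,
$$1-\Lambda_l\ll\frac1W\sum_{i=1}^W\min\Big(1,\frac{Wl^2}{Ti^2}\Big)\ll\frac l{\sqrt{WT}}.$$

Put $\Xi=\Phi-\Phi\Lambda$. By Proposition \ref{Prop:turn}, $\|\Xi\|_{2\to2}^2\ll(WT)^{-1/2}$ for large $T$. Also $\Xi$ is a difference of two channels. Interpolating between the exponents $1$ and $2$ gives
$$\|\Xi\otimes\mathrm{id}\|_{p\to p}\le\eps:=C(W^{1/2}\sigma)^{1/p-1}$$
for every auxiliary system.

We also use that $\nu_p(\mathrm{id}\otimes\Omega)=\nu_p(\Omega)$ for every channel $\Omega$ \cite{AHW}. Expand $\Phi^{\otimes n}=(\Phi\Lambda+\Xi)^{\otimes n}$, and in each term apply the factors $\Xi$ last. A term with $k$ such factors sends every state to an operator of $p$-norm at most $\eps^k\nu_{p,W}^{n-k}$. Summing over the terms proves the proposition.
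\end{proof}

\section{Preparations near the highest weight}\label{Sec:top}

We identify $w\in\mathbb C^W$ with $\sum_{k<W}w_ke_{c-k}\in V_c$. On $\ell^2(a+\mathbb Z)$, let $D_k$ be multiplication by $u_k$, let $(Ux)(m)=x(m+1)$, and put
$$\cT w=\sum_{k<W}w_kD_kU^k .$$
Up to signs of rows and relabelling of columns, this is the coefficient matrix of $\iota w$. So the non-zero eigenvalues of $\Phi(ww^*)$ are the squares of the non-zero singular values of $\cT w$. The same holds for tensor powers.

\subsection{The ladder relation}
Define $\alpha,\beta_k\ge0$ by
$$\alpha(m)^2=(a+\tfrac12)^2-(m-\tfrac12)^2,\qquad\beta_k(m)^2=(b+\tfrac12)^2-(c-k-m+\tfrac12)^2 .$$
Applying $J_+$ to $\iota e_{c-k}$ gives, whenever both right hand sides are positive,
\begin{equation}\label{Eq:ladder}
\beta_k(m)u_k(m)-\alpha(m)u_k(m-1)=\sqrt{k(2c-k+1)}\,u_{k-1}(m).
\end{equation}
In particular we may choose the sign of $\iota$ so that $u_0\ge0$. For $c>0$ put
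$$m_0=\frac12+\frac{c^2+a(a+1)-b(b+1)}{2c}.$$
Direct computation gives
\begin{gather}
y^2:=\alpha(m_0)^2=\frac{(X-1)(Y-1)ZS}{4c^2},\label{Eq:y}\\
\alpha(m)^2-\beta_k(m)^2=2c(m_0-m)+k(2m-1-2c+k).\label{Eq:ab}
\end{gather}
It follows from \eqref{Eq:y} that $|m_0|\le S$ and $y\le S$.

\begin{lem}\label{Lem:window}
There are absolute constants $\eps_0>0$ and $K\ge1$ such that, if $1\le W\le\eps_0\sigma^2d_c^2/S^2$ and $0\le k<W$, then
\begin{gather}
\sum_m(m-m_0)^2u_k(m)^2\le\tfrac12K^2\sigma^2W,\label{Eq:pos}\\
\sum_{|m-m_0|\le2K\sigma\sqrt W}\big(u_k(m)-u_k(m-1)\big)^2\ll W/\sigma^2 .\label{Eq:mom}
\end{gather}
\end{lem}

\begin{proof}
The hypothesis gives $\sigma\ge1$ and, by \eqref{Eq:elem}, $M\ge W/\eps_0$. So $y^2\asymp d_c\sigma^2$. It also gives
\begin{equation}\label{Eq:small}
WS\le d_c\sigma\sqrt W,\qquad S\sigma\sqrt W\ll\sqrt{\eps_0}\,y^2 .
\end{equation}
We have $|a(a+1)-b(b+1)|\le cS$. By \eqref{Eq:diag}, the mean of $u_k^2$ is therefore $m_0+O(WS/d_c)=m_0+O(\sigma\sqrt W)$. With \eqref{Eq:var} this proves \eqref{Eq:pos}, for some $K$ independent of $\eps_0$.

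In the range of \eqref{Eq:mom} we have $m\ll S$. By \eqref{Eq:ab} and \eqref{Eq:small},
$$\alpha^2-y^2\ll S\sigma\sqrt W,\qquad\alpha^2-\beta_k^2\ll d_c\sigma\sqrt W.$$
For small $\eps_0$ it follows that $\alpha\asymp\beta_k\asymp y$ and $\alpha-\beta_k\ll\sqrt{d_cW}$. Now \eqref{Eq:ladder} gives
$$y\,|u_k(m)-u_k(m-1)|\ll\sqrt{d_cW}\,\big(|u_k(m)|+|u_{k-1}(m)|\big),$$
and \eqref{Eq:mom} follows.
\end{proof}

\subsection{The oscillator limit}
Let $h_k$ be the orthonormal Hermite functions, normalized so that $h_0^2$ is the standard Gaussian density and $h_k'+\frac\xi2h_k=\sqrt k\,h_{k-1}$. For a unit vector $w\in\mathbb C^W$ put
$$\psi_\phi=\sum_kw_ke^{ik\phi}h_k,\qquad G_w(\eta)=\int_0^{2\pi}\!\!\int_{\mathbb R}|\psi_\phi(\xi)|^{2+2\eta}\,d\xi\,\frac{d\phi}{2\pi}.$$

\begin{prop}\label{Prop:osc}
Fix $W$ and $1<p\le2$. Along a sequence as in Theorem \ref{Theo:asymp}, we have $\sigma^{p-1}\Tr\Phi(ww^*)^p\to G_w(p-1)$ for every unit vector $w$, and
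$$\nu_{p,W}\le\sigma^{1/p-1}\Big(\max_{|w|=1}G_w(p-1)^{1/p}+o(1)\Big).$$
\end{prop}

\begin{proof}
View $\sigma^{1/2}u_k$ as a step function of $\xi=(m-m_0)/\sigma$. It has $L^2$-norm $1$. By \eqref{Eq:y} and \eqref{Eq:ab}, uniformly for bounded $\xi$,
$$\alpha/\sqrt{2c}\sim\sigma,\qquad(\beta_k-\alpha)/\sqrt{2c}=\xi/2+o(1).$$
So \eqref{Eq:ladder} bounds the difference quotients of these step functions in $L^2$ on bounded intervals, and \eqref{Eq:pos} controls their tails. They are therefore precompact in $L^2(\mathbb R)$.

Any joint limit $(\tilde h_k)$ consists of unit vectors with $\tilde h_0\ge0$ and $\tilde h_k'+\frac\xi2\tilde h_k=\sqrt k\,\tilde h_{k-1}$. Thus $\tilde h_0=h_0$. Inductively, $\tilde h_k-h_k$ is a multiple of $h_0$, and it vanishes because $\|\tilde h_k\|_2=1$. Hence $\sigma^{1/2}u_k\to h_k$ in $L^2(\mathbb R)$.

Partition $a+\mathbb Z$ into intervals $I$ of length $B=\lfloor\sqrt\sigma\rfloor$, and let $\xi_I$ correspond to the first point of $I$. Let $D_k'$ be multiplication by $\sigma^{-1/2}h_k(\xi_I)$ on $I$, and let $U'$ be the cyclic shift on each $I$. Put $\cT'w=\sum_kw_kD_k'U'^k$. These operators are simultaneously diagonal in an orthonormal basis, with eigenvalues $\sigma^{-1/2}\psi_{2\pi r/B}(\xi_I)$ for $0\le r<B$. By convergence of Riemann sums, uniformly in unit vectors $w$,
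\begin{equation}\label{Eq:Riemann}
\|\cT'w\|_{2p}^{2p}=\sigma^{1-p}\big(G_w(p-1)+o(1)\big).
\end{equation}

Let $Y_k=D_kU^k-D_k'U'^k$. We have $\|D_k-D_k'\|_2\to0$, and $U^k-U'^k$ has only $k$ non-zero rows in each interval. So $\|Y_k\|_2\to0$. Theorem \ref{Theo:cubic}, applied to the input $e_{c-k}$, gives $\|D_k\|_6\ll\sigma^{-1/3}$, and hence $\|Y_k\|_6\ll_W\sigma^{-1/3}$. By H\"older's inequality, $\|Y_k\|_{2p}=o(\sigma^{1/(2p)-1/2})$. With \eqref{Eq:Riemann} this proves the first assertion.

For the second, write $\|\mathcal A\|$ for the norm of a linear map $\mathcal A$ from a Hilbert space to the Schatten class of order $2p$. Then $\nu_p(\Phi_W^{\otimes n})=\|\cT^{\otimes n}\|^2$. The map $\cT$ is the sum of $\cT'$ and the maps $w\mapsto w_kY_k$. We claim that each of these summands $\mathcal B$ satisfies $\|\mathcal A\otimes\mathcal B\|\le\|\mathcal A\|\|\mathcal B\|$ for every $\mathcal A$.

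This is clear for $w\mapsto w_kY_k$. For $\cT'$ it is the usual multiplicativity for classical outputs (compare \cite{Ki}). Write $\cT'w=\operatorname{diag}(\ell_t(w))_t$. For orthonormal vectors $x_i$, Minkowski's inequality gives
\begin{align*}
\Big\|\sum_i\mathcal Ax_i\otimes\cT'w^{(i)}\Big\|_{2p}^2&\le\|\mathcal A\|^2\Big(\sum_t\Big(\sum_i|\ell_t(w^{(i)})|^2\Big)^p\Big)^{1/p}\\
&\le\|\mathcal A\|^2\|\cT'\|^2\sum_i|w^{(i)}|^2 .
\end{align*}
Expanding the tensor power gives $\|\cT^{\otimes n}\|\le(\|\cT'\|+\sum_k\|Y_k\|_{2p})^n$, as required.
\end{proof}

\subsection{An uncertainty inequality}
Put $H_*=\frac12\log(2\pi e)$. The entropic uncertainty relation \cite{Be,BM}, averaged over $\phi$ as in \cite{MM}, says that $G_w'(0)\le-H_*$. We need a version at positive $\eta$ which is uniform in $w$ and $W$.

\begin{lem}\label{Lem:unc}
For $\eta=2^{-k}$ with $k\ge1$, we have $G_w(\eta)\le1-\eta H_*+C\eta\,(2/3)^k$, with $C$ absolute.
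\end{lem}

\begin{proof}
Write $G=G_w$ and $G^\phi(\eta)=\int|\psi_\phi|^{2+2\eta}$. Every state satisfies $\Tr\rho^2\le(\Tr\rho^3)^{1/2}$. So Proposition \ref{Prop:osc} for equilateral triples and Theorem \ref{Theo:cubic} give $G(1)\le C$. By H\"older's inequality, $G^\phi(\eta)\le G^\phi(1)^\eta$ and $G(\eta)\le C^\eta$ for $0<\eta\le1$. Hence
$$\kappa(\eta):=H_*+(G(\eta)-1)/\eta$$
is bounded above by an absolute constant.

Let $\eta\le1/4$, $q=2+2\eta$ and $q'=q/(q-1)$. Let $\mathcal F$ be the Fourier transform, scaled so that $\mathcal Fh_k=i^kh_k$. Beckner's theorem \cite{Be} states that Gaussians are extremal for the Hausdorff--Young inequality. So the norm of $\mathcal F:L^{q'}\to L^q$ is
$$B_q=\|h_0\|_q/\|h_0\|_{q'}=1-\eta H_*+O(\eta^2).$$
Put $\chi_\phi=|\psi_\phi|^{2\eta}\psi_\phi$ and $\phi'=\phi+\pi/2$, so that $\mathcal F\psi_\phi=\psi_{\phi'}$. Then
\begin{gather*}
\langle\mathcal F\chi_\phi,\chi_{\phi'}\rangle=G^\phi(\eta)+G^{\phi'}(\eta)-1+\langle\mathcal F(\chi_\phi-\psi_\phi),\chi_{\phi'}-\psi_{\phi'}\rangle,\\
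\|\chi_\phi-\psi_\phi\|_2^2=G^\phi(2\eta)-2G^\phi(\eta)+1,\qquad\|\chi_\phi\|_{q'}=G^\phi(\eta)^{1/q'}.
\end{gather*}
Bound the left side of the first line by Beckner's inequality, average over $\phi$, and use the Cauchy--Schwarz inequality. This gives
$$4G(\eta)-G(2\eta)-2\le B_q\int_0^{2\pi}G^\phi(\eta)^{2/q'}\frac{d\phi}{2\pi}.$$
Here $1\le2/q'\le1+\eta$. If $x=G^\phi(\eta)\le1$, then $x^{2/q'}\le x$. Otherwise
$$x^{2/q'}-x\le\eta x^{1+\eta}\log x\le\eta^2G^\phi(1)^{1/2}\log G^\phi(1)\le\eta^2G^\phi(1).$$
So $4G(\eta)-G(2\eta)-2\le B_q(G(\eta)+C\eta^2)$.

If $\kappa(\eta)\ge0$, then $G(\eta)=1+O(\eta)$, and this inequality becomes $3\kappa(\eta)\le2\kappa(2\eta)+O(\eta)$. Thus $\kappa_+=\max(\kappa,0)$ always satisfies $\kappa_+(\eta)\le\frac23\kappa_+(2\eta)+O(\eta)$. Iterating from $\eta=1/2$ gives $\kappa_+(2^{-k})\ll(2/3)^k$.
\end{proof}

\section{Bernstein type inequalities for Racah polynomials}\label{Sec:Racah}

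For $l=0$ the function $f_l$ is the constant $\pm(d_ad_c)^{-1/2}$, and Propositions \ref{Prop:Bern} and \ref{Prop:turn} are immediate. We fix $l\ge1$ and write
$$f=f_l,\qquad E=l(l+1),\qquad\delta=j_+^2-j_-^2=d_ad_c,\qquad R(t)=Q(t)-Et^2 .$$
Indices lie in $j_-+\mathbb Z$, and we write $Q_j$ and $R_j$ for $Q(j)$ and $R(j)$. An index is \emph{interior} if $j_-<j<j_+$.

The polynomial $R$ is a concave function of $t^2$, and $E\le\delta\le j_+^2$. On $[j_-,j_+]$ we have
\begin{equation}\label{Eq:Qbounds}
\tfrac\delta2\min(t^2-j_-^2,\,j_+^2-t^2)\le Q\le\tfrac{\delta^2}4,\qquad|R'|\le4t\delta,\qquad|R''|\le12j_+^2 .
\end{equation}

\subsection{A monotone energy}
For $j\in\cJ$, equation \eqref{Eq:Racah} allows us to define
$$v_j=g_j-jEf(j)=g_{j+1}+(j+1)Ef(j).$$
For interior $j$ put $s_j=f(j)+f(j-1)$ and $r_j=f(j)-f(j-1)$. Then
\begin{equation}\label{Eq:edge}
v_j-v_{j-1}=-jEs_j,\qquad v_j+v_{j-1}=R_jr_j/j .
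\end{equation}
Consequently the following three expressions agree:
\begin{equation}\label{Eq:energy}
\cE_j:=ER_jf(j)^2+v_j^2=ER_jf(j-1)^2+v_{j-1}^2=\frac{Q_j}4\Big(Es_j^2+\frac{R_jr_j^2}{j^2}\Big).
\end{equation}
The first vanishes at $j=j_-$ and the second at $j=j_+$, so we put $\cE_{j_\pm}=0$. For all $j\in\cJ$,
$$\cE_{j+1}-\cE_j=E(R_{j+1}-R_j)f(j)^2 .$$
Thus $\cE_j$ increases and decreases together with $R_j$. Since $|R_{j+1}-R_j|\le2\delta d_j$ and $\sum_jd_jf(j)^2=1$,
\begin{equation}\label{Eq:Emax}
0\le\cE_j\le2E\delta .
\end{equation}

\subsection{The oscillatory range}
Where $R_j>0$, put $\mu_j=j_+\delta/R_j$ and $\theta_j=2\arctan(j\sqrt{E/R_j})$, so that $\sin\theta_j=2j\sqrt{ER_j}/Q_j$. Let $K_0$ be a large absolute constant.

\begin{lem}\label{Lem:WKB}
Let $\cI$ be a set of consecutive indices $j\ge j_+/4$ with $R_j\ge K_0j_+\delta$. Then the oscillation of $\log(\cE_j/\sqrt{R_j})$ on $\cI$ is
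$$\ll\max_{j\in\cI}\frac{\mu_j}{\sin\theta_j}+\sum_{j\in\cI}\frac{\mu_j^2}{\sin\theta_j}.$$
\end{lem}

\begin{proof}
Put $\zeta_j=\sqrt E\,R_j^{1/4}f(j)+iR_j^{-1/4}v_j$, so that $|\zeta_j|^2=\cE_j/\sqrt{R_j}$. This is non-zero, since $f$ cannot vanish at two consecutive indices. With $\eps_j=\frac14\log(R_{j+1}/R_j)$, the relations \eqref{Eq:edge} become
$$\zeta_{j+1}=e^{-i\theta_{j+1}}\big(\zeta_j\cosh\eps_j+\overline{\zeta_j}\sinh\eps_j\big).$$
By \eqref{Eq:Qbounds} we have $1/j\le\mu_j\le1/K_0$ and $j_+^2/R_j\le\mu_j^2$. Hence $\eps_j\ll\mu_j$ and $\eps_{j+1}-\eps_j\ll\mu_j^2$, and $\log\tan(\theta_j/2)$ changes by $O(\mu_j)$ in one step. It follows that
$$\gamma_j:=\frac{\eps_j}{e^{-2i\theta_{j+1}}-1}=\frac{\eps_j}2(i\cot\theta_{j+1}-1)$$
satisfies $\gamma_j\ll\mu_j/\sin\theta_j$ and $\gamma_{j+1}-\gamma_j\ll\mu_j^2/\sin\theta_j$.

The unimodular numbers $\omega_j=\zeta_j/\overline{\zeta_j}$ satisfy $\omega_{j+1}=e^{-2i\theta_{j+1}}\omega_j+O(\mu_j)$. Therefore
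$$\log|\zeta_{j+1}/\zeta_j|=\eps_j\Re\omega_j+O(\mu_j^2)=\Re\big(\gamma_j(\omega_{j+1}-\omega_j)\big)+O(\mu_j^2/\sin\theta_j).$$
Summation by parts completes the proof.
\end{proof}

\subsection{The non-oscillatory range}

\begin{lem}\label{Lem:forb}
The interior indices with $R_j\ge0$ form a non-empty interval. For every interior $j$ to its left,
$$|v_j|\ge|v_{j-1}|,\qquad|f(j)|\ge(1+2|R_j|/Q_j)\,|f(j-1)|.$$
For every interior $j$ to its right, the same inequalities hold with the values of $v$ and $f$ at $j$ and $j-1$ exchanged.
\end{lem}

\begin{proof}
We have $f(j_-)v_{j_-}=-j_-Ef(j_-)^2\le0$. Suppose that $j$ is interior, $R_j<0$ and $f(j-1)v_{j-1}\le0$, say $f(j-1)\ge0\ge v_{j-1}$. Then $g_j\le-jEf(j-1)$, so
$$r_j\le-2(1+|R_j|/Q_j)f(j-1)\le0.$$
This gives $f(j)\le-(1+2|R_j|/Q_j)f(j-1)$ and, by \eqref{Eq:edge}, $v_j\ge-v_{j-1}$. Thus both inequalities hold, and $f(j)v_j\le0$. By induction they hold for as long as $R_j$ stays negative.

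At $j=j_+-1$ we have $f(j)v_j=j_+Ef(j)^2$. This is positive, since otherwise \eqref{Eq:Racah} would force $f=0$. So $R_j\ge0$ for some interior $j$, and these indices form an interval by concavity.

Starting from the right end, suppose that $R_j<0$ and $f(j),v_j\ge0$. Then $g_j\ge jEf(j)$, so $f(j-1)\le-(1+2|R_j|/Q_j)f(j)$ and $v_{j-1}\le-v_j$. The induction proceeds as before.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Bern}}
Put $R_*=K_0(\delta^2/E+j_+^2E)$, so that $R_*\ge2K_0j_+\delta$. Let $\cJ'$ be the set of indices in $[j_-,j_+]$ which are at least $j_+/4$, and let $j_0\in\cJ'$ maximize $R_j$. We first show that
\begin{equation}\label{Eq:claim}
\cE_j\ll E\max(R_j,R_*)^{1/2}
\end{equation}
for all $j\in\cJ'$, and for every index if $R_{j_0}<R_*$.

The maximum $\delta^2/4$ of $Q$ is attained at a point $t\ge j_+/\sqrt2$. Evaluating $R$ at the next index and using \eqref{Eq:Qbounds} gives $R_{j_0}\ge\delta^2/4-R_*$. If $R_{j_0}<R_*$, then $\delta^2\ll R_*$, and \eqref{Eq:claim} follows from \eqref{Eq:Emax}.

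Otherwise $\delta^2\ll R_{j_0}$, so \eqref{Eq:claim} holds at $j_0$. On the interval $\cI=\{j\in\cJ':R_j\ge R_*\}$ we have $R_j\ge Q_j/2$. Hence
$$\sin\theta_j\asymp j_+\sqrt{E/R_j},\qquad R_j\gg R_*+j_+\delta\min(j-j_-,\,j_+-j).$$
It follows that $\mu_j/\sin\theta_j\ll\delta/\sqrt{ER_*}\le1$, and that
$$\sum_{j\in\cI}\frac{\mu_j^2}{\sin\theta_j}\ll\frac{j_+\delta^2}{\sqrt E}\sum_{k\ge1}(R_*+j_+\delta k)^{-3/2}\ll\frac\delta{\sqrt{ER_*}}\le1 .$$
Lemma \ref{Lem:WKB} now gives \eqref{Eq:claim} on $\cI$. If $j\in\cJ'\setminus\cI$ and $j'$ is the nearest point of $\cI$, then $\cE_j\le\cE_{j'}$ and $R_{j'}\le R_*+4j_+\delta\ll R_*$. This proves \eqref{Eq:claim}.

Now let $j$ be as in the proposition. There are three cases.

\begin{enumerate}
\item Case $Q_j\le\delta^2/E$. By Lemma \ref{Lem:fl}(2), $\max f^2\ll\sqrt E/\delta\le Q_j^{-1/2}$, which bounds $s_j$. Summing \eqref{Eq:Racah} from either end and using \eqref{Eq:Qbounds}, we get $|g_j|\le2EQ_j\delta^{-1}\max|f|$. Hence
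$$r_j\ll j_+E\delta^{-1}Q_j^{-1/4}\le j_+\sqrt E\,Q_j^{-3/4}.$$

\item Case $Q_j>\delta^2/E$ and $Q_j\ge2j_+^2E$. Here $R_j\asymp Q_j$ and $R_*\ll Q_j$, so $\cE_j\ll E\sqrt{Q_j}$. Both bounds follow from the last expression in \eqref{Eq:energy}.

\item Case $\delta^2/E<Q_j<2j_+^2E$. Only $s_j$ has to be bounded, and $R_*\asymp j_+^2E$. Let $j'$ be the interior index nearest to $j$ with $R_{j'}\ge0$. Either $j'=j$ or $R_{j'}\le4j_+\delta$, so in both cases $R_{j'}\le R_*$.

The bound \eqref{Eq:claim} applies at $j'$, because if $j'\notin\cJ'$ then $R<0$ on all of $\cJ'$. By Lemma \ref{Lem:forb} and \eqref{Eq:energy},
$$\max(v_j^2,v_{j-1}^2)\le\cE_{j'}\ll j_+E^{3/2}.$$
By \eqref{Eq:edge}, $s_j^2\ll(j_+\sqrt E)^{-1}\ll Q_j^{-1/2}$. \qed
\end{enumerate}

\subsection{Proof of Proposition \ref{Prop:turn}}\label{Sec:turning}
By passing to subsequences, it suffices to prove the bound when $l/T$ has a limit $l_0$. The polynomials $T^{-4}R(Tt)$ then converge to
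$$R_\infty(t)=\big(t^2-(a_0-c_0)^2\big)\big((a_0+c_0)^2-t^2\big)-l_0^2t^2 .$$
If $R_\infty(b_0)>0$, then $f(b)^2\le\cE_b/(ER_b)\ll T^{-2}$ by \eqref{Eq:Emax}. Hence $\lambda_l^2\ll1/l$.

If $R_\infty(b_0)<0$, then $R_j<0$ and $|R_j|\gg Q_j$ on an interval of radius $\gg T$ around $b$. By Lemma \ref{Lem:forb}, $f(b)$ is exponentially small.

Suppose that $R_\infty(b_0)=0$, which forces $l_0>0$. As a quadratic in $t^2$, the polynomial $R_\infty$ has roots with product $(a_0^2-c_0^2)^2$. So a double zero at $b_0$ would mean $b_0^2=|a_0^2-c_0^2|$. This is excluded by $b_0\ge a_0$ and $a_0^2+b_0^2\ne c_0^2$.

Hence, for a small fixed $\eps>0$, the sequence $R_j$ is monotone on $|j-b|\le\eps T$, with steps of size $\asymp T^3$. In this range $Q_j\asymp T^4$ and $j\ge j_+/4$.

Let $\cI$ be the part of this range where $R_j\ge T^{10/3}$. At one end of $\cI$ we have $R_j\asymp T^4$, and so $\cE_j\ll E\sqrt{R_j}$ there by \eqref{Eq:Emax}. On $\cI$,
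$$\frac{\mu_j}{\sin\theta_j}\asymp T^5R_j^{-3/2}\le1,\qquad\sum_{j\in\cI}\frac{\mu_j^2}{\sin\theta_j}\ll T^8\sum_{j\in\cI}R_j^{-5/2}\ll1 .$$
By Lemma \ref{Lem:WKB}, $\cE_j\ll E\sqrt{R_j}$ throughout $\cI$. Thus $f(j)\ll T^{-5/6}$ on $\cI$.

There are $O(T^{1/3})$ indices in the range with $0\le R_j\le2T^{10/3}$. For these, monotonicity gives $\cE_j\ll ET^{5/3}$, so $s_j\ll T^{-7/6}$ by \eqref{Eq:energy}. Since $\big||f(j)|-|f(j-1)|\big|\le|s_j|$, the bound $f\ll T^{-5/6}$ extends to $j$ and $j-1$ for all these $j$. By Lemma \ref{Lem:forb} it extends to the rest of the range.

So $f(b)^2\ll T^{-5/3}$. As $l\asymp T$, we obtain $\lambda_l^2\ll T^{-2/3}$. \qed

\section{Bounds for output entropies}\label{Sec:final}

We prove Theorem \ref{Theo:uniform} in the first two subsections.

\subsection{Lower bounds}
Let $\varrho$ be an output state of $\Phi^{\otimes n}$. Theorem \ref{Theo:cubic} and \eqref{Eq:trivial}, together with $\|\varrho\|_\infty\le\|\varrho\|_3\le1$, give
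$$\Tr\varrho^3\le(C\Sigma^{-2})^n,\qquad\|\varrho\|_\infty\le(C/N)^n .$$
For $p\le3$ the required lower bound follows from $H_p\ge H_3$. For $p\ge3$ it follows from $\Tr\varrho^p\le\|\varrho\|_\infty^{p-3}\Tr\varrho^3$.

\subsection{Upper bounds}
Using product inputs, we may take $n=1$. Consider first the coherent state $e_c$, and let $\overline m$ be the mean of $u_0^2$. By \eqref{Eq:var} and the Cauchy--Schwarz inequality,
$$\Big(\sum_mu_0(m)\Big)^2\ll\sum_m\Big(1+\frac{(m-\overline m)^2}{\Sigma^2}\Big)^{-1}\ll\Sigma .$$
So $H_p(\Phi(e_ce_c^*))\le\log\Sigma+O(1)$ for all $p\ge1/2$. This settles the case $p\le3$. Comparison with the lower bound for $p=\infty$ shows that $N\ll\Sigma$, so it also settles the case $p\ge3$ when $\Sigma/N$ is bounded.

Assume now that $\Sigma/N$ exceeds a large constant, so that $\Sigma\asymp\sigma$. Put
$$W=\lfloor\eps\sigma^2/N^2\rfloor\ge1,\qquad B=\lfloor\eta\sigma/\sqrt W\rfloor .$$
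Here $\eta$ is a small absolute constant chosen below, and $\eps\le\eps_0$ is then chosen with $\eps^{3/2}\le\eta/2$. Since $N\ge S/d_c$, Lemma \ref{Lem:window} applies. Since $N\ge\sigma^{2/3}$, we have $B\ge2W$.

Write $\bu(m)=(u_k(m))_{k<W}\in\mathbb R^W$ and $\cM=\{m:|m-m_0|\le K\sigma\sqrt W\}$, and put
$$\Delta(m)=B\sum_{m<m'\le m+B}|\bu(m')-\bu(m'-1)|^2 .$$
By \eqref{Eq:pos}, $\sum_{\cM}|\bu(m)|^2\ge W/2$. By \eqref{Eq:mom}, $\sum_{\cM}\Delta(m)\le CB^2W^2/\sigma^2\le W/16$ if $\eta$ is small enough. Hence some $m_1\in\cM$ satisfies
$$|\bu(m_1)|^2-4\Delta(m_1)\gg\sqrt W/\sigma\gg1/N .$$

We take as test vector $w=\bu(m_1)/|\bu(m_1)|$. For $m_1\le m\le m_1+B$ we have $|\bu(m)-\bu(m_1)|^2\le\Delta(m_1)\le|\bu(m_1)|^2/4$. Therefore
$$w\cdot\bu(m)\ge|\bu(m_1)|/2\gg N^{-1/2}.$$
For $0\le i<\lfloor B/2W\rfloor$, let $x_i$ and $x_i'$ be the normalized indicator functions of the intervals of $W$ and $2W$ points starting at $m_1+2Wi$. Both families are orthonormal. We have $\langle x_i,(\cT w)x'_{i'}\rangle=0$ for $i\ne i'$, while
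$$\langle x_i,(\cT w)x_i'\rangle=\frac1{\sqrt2\,W}\sum_{m\in\operatorname{supp}x_i}w\cdot\bu(m)\gg N^{-1/2}.$$
So $\Phi(ww^*)$ has at least $\lfloor B/2W\rfloor\gg N^3/\Sigma^2$ eigenvalues which are $\gg1/N$. This gives the required bound for $p=\infty$. For $3\le p<\infty$ it gives
$$\Tr\Phi(ww^*)^p\ge C^{-p}N^{3-p}\Sigma^{-2},$$
which is again the required bound. Theorem \ref{Theo:uniform} is proved. \qed

\begin{rem}\label{Rem:coh}
Let $\Sigma/N$ be large. By \eqref{Eq:ladder} and \eqref{Eq:ab}, $u_0$ is largest within distance $1$ of $m_0$. Then \eqref{Eq:mom} with $W=1$ gives $\max u_0^2\ll1/\sigma$. So coherent states have output entropy $\log\Sigma+O(1)$ for every $p\ge1/2$. For $p>3$ this exceeds the minimum by $\frac{p-3}{p-1}\log(\Sigma/N)+O(1)$.
\end{rem}

\subsection{Proof of Theorem \ref{Theo:asymp}}
By \eqref{Eq:var}, $\operatorname{Var}(u_0^2)\sim\sigma^2$. A distribution on the integers with variance $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$, as one sees by adding an independent uniform variable on $[0,1]$. So coherent states have output entropy at most $\log\sigma+H_*+o(1)$.

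For the lower bound we may assume $b\ge a$. Fix $k\ge1$, and put $\eta=2^{-k}$ and $p=1+\eta$. Let $\overline G$ be the supremum of $G_w(\eta)$ over all $W$ and all unit vectors $w$. Propositions \ref{Prop:local} and \ref{Prop:osc} give, for every $W$,
$$\limsup_{T\to\infty}\ \sigma^{1-1/p}\sup_n\nu_p(\Phi^{\otimes n})^{1/n}\le\overline G^{1/p}+CW^{(1/p-1)/2}.$$
Let $W\to\infty$. Since $H_1\ge H_p=-\frac p\eta\log\nu_p$, Lemma \ref{Lem:unc} gives
$$\liminf_{T\to\infty}\Big(\inf_n\frac1nH_1(\Phi^{\otimes n})-\log\sigma\Big)\ge-\frac1\eta\log\overline G\ge H_*-C(2/3)^k .$$
Letting $k\to\infty$ proves the entropy formula. The formula for the capacity follows from \eqref{Eq:cap}. \qed

\begin{thebibliography}{CKKLY}

\bibitem[AN1]{AN1} M. Al Nuwairan, \emph{The extreme points of SU(2)-irreducibly covariant channels}, Internat. J. Math. 25 (2014).

\bibitem[AN2]{AN2} M. Al Nuwairan, \emph{Potential examples for non-additivity of the minimal output entropy}, arXiv:1312.2200.

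\bibitem[AHW]{AHW} G. Amosov, A. Holevo and R. Werner, \emph{On some additivity problems in quantum information theory}, Probl. Inf. Transm. 36 (2000).

\bibitem[ARS]{ARS} T. Aschieri, B. Ruba and J. P. Solovej, \emph{SU(2)-equivariant quantum channels: semiclassical analysis}, arXiv:2404.04133.

\bibitem[Be]{Be} W. Beckner, \emph{Inequalities in Fourier analysis}, Ann. of Math. 102 (1975).

\bibitem[BM]{BM} I. Bia{\l}ynicki-Birula and J. Mycielski, \emph{Uncertainty relations for information entropy in wave mechanics}, Comm. Math. Phys. 44 (1975).

\bibitem[BCLY]{BCLY} M. Brannan, B. Collins, H. H. Lee and S.-G. Youn, \emph{Temperley--Lieb quantum channels}, arXiv:1810.08001.

\bibitem[CKKLY]{CKKLY} E. Chang, J. Kim, H. Kwak, H. H. Lee and S.-G. Youn, \emph{Irreducibly SU(2)-covariant quantum channels of low rank}, arXiv:2105.00709.

\bibitem[CS]{CS} E. U. Condon and G. H. Shortley, \emph{The theory of atomic spectra}, Cambridge University Press, 1935.

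\bibitem[HS]{HS} U. Haagerup and H. Schlichtkrull, \emph{Inequalities for Jacobi polynomials}, arXiv:1201.0495.

\bibitem[vH]{vH} R. van Haastrecht, \emph{Limit formulas for the trace of the functional calculus of quantum channels for SU(2)}, 2024.

\bibitem[Ha]{Ha} M. B. Hastings, \emph{Superadditivity of communication capacity using entangled inputs}, Nature Physics 5 (2009).

\bibitem[HHT]{HHT} P. Hayden, M. Horodecki and B. Terhal, \emph{The asymptotic entanglement cost of preparing a quantum state}, J. Phys. A 34 (2001).

\bibitem[HPDR]{HPDR} Q. Y. He, S.-G. Peng, P. D. Drummond and M. D. Reid, \emph{Planar quantum squeezing and atom interferometry}, arXiv:1101.0448.

\bibitem[Ho]{Ho} A. S. Holevo, \emph{Quantum systems, channels, information}, De Gruyter, 2012.

\bibitem[Ki]{Ki} C. King, \emph{Maximal $p$-norms of entanglement breaking channels}, Quantum Inf. Comput. 3 (2003).

\bibitem[LS]{LS} E. H. Lieb and J. P. Solovej, \emph{Proof of an entropy conjecture for Bloch coherent spin states and its generalizations}, Acta Math. 212 (2014).

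\bibitem[MM]{MM} M. A. Man'ko and V. I. Man'ko, \emph{Tomographic entropic inequalities in the probability representation of quantum mechanics}, arXiv:1208.5695.

\bibitem[MC]{MC} K. K. Manne and C. M. Caves, \emph{Entanglement of formation of rotationally symmetric states}, arXiv:quant-ph/0506151.

\bibitem[Re]{Re} R. Reuvers, \emph{Minimal output entropy for the channels that add or remove a box of a Young diagram, and a Pauli principle for every permutation symmetry}, arXiv:2609.33498.

\bibitem[So]{So} C. D. Sogge, \emph{Oscillatory integrals and spherical harmonics}, Duke Math. J. 53 (1986).

\bibitem[Ste]{Ste} E. M. Stein, \emph{Interpolation of linear operators}, Trans. Amer. Math. Soc. 83 (1956).

\bibitem[Str]{Str} R. S. Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. 148 (1970).

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical Society, 1975.

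\end{thebibliography}

\end{document}
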